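\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,enumitem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{define}{Definition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\done}{\hfill$\blacksquare$}

\begin{document}
\title{Byzantine broadcast from arbitrary\\ classical and quantum resources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when $n$ parties joined by pairwise secure channels can realize Byzantine broadcast with the help of a given resource. The resource may be any finite-dimensional $n$-party classical or quantum channel, and the adversary structure is arbitrary. Broadcast is possible if and only if, for every cycle of possible honest sets, certain explicit convex sets have no common point. In that case the error is exponentially small in a constant number of rounds; otherwise it is at least $1/n$. For general correlations, an exact answer was previously known for three classical parties. Our direct part extends the test by separating Hermitian operators that Hayashi and Warsi (arXiv:2201.06333) used for commitment. As applications, we characterize all networks of partial broadcast channels and all pure three-party states that allow broadcast. We also show that W states tolerate any dishonest minority, while no pure stabilizer state improves on the bound $t<n/3$.
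\end{abstract}

\section{Introduction}
Protocols for secure computation commonly assume that a party can announce a value so that everybody receives the same thing. Over pairwise channels this ability, called Byzantine broadcast, must be built by a protocol in which some participants may cheat. The difficulty is visible with three parties.
\begin{enumerate}
\item Alice is to announce a bit. Bob hears $0$ from her, but Charlie tells Bob that he has heard $1$.
\item If Alice is the cheater, Bob has to end with the same bit as Charlie. If Charlie is the cheater, Bob has to keep $0$. Nothing that Bob has seen separates these cases.
\end{enumerate}
A broadcast protocol must nevertheless provide two guarantees.
\begin{enumerate}[label=\roman*]
\item {\bf Validity}: If the sender is honest, every honest party outputs the sender's bit.
\item {\bf Agreement}: Whoever cheats, all honest parties output the same bit.
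\end{enumerate}

Pease, Shostak and Lamport \cite{PSL} showed that pairwise channels alone tolerate $t$ cheaters among $n$ parties exactly when $t<n/3$. Fitzi and Maurer \cite{FM98} treated general adversary structures. Additional resources can overcome this limit. Pfitzmann and Waidner \cite{PW} designed correlated randomness that tolerates any number of cheaters, and Fitzi, Gisin and Maurer \cite{FGM} used the antisymmetric state of three qutrits. The basic question is therefore \emph{which resources make broadcast possible}. With an honest majority, broadcast in turn gives general secure computation \cite{RB}.

Two parts of this question have been studied closely. For correlated randomness, Fitzi, Wolf and Wullschleger \cite{FWW} proposed a criterion for three parties and derived sufficient conditions for more parties. Narayanan, Prabhakaran, Sangwan and Watanabe \cite{NPSW} found a gap in the impossibility part of that criterion and obtained the correct three-party characterization. For partial broadcast channels, the case in which every group of $b$ parties has such a channel was solved by Considine et al.\ \cite{CFF} for threshold adversaries, following \cite{FM00}, and by Raykov \cite{Raykov} for general adversaries. Incomplete networks were studied for $b=3$ in \cite{RVS,JMS}. For general networks, Liu-Zhang, Maram and Maurer \cite{LMM} gave necessary conditions and sufficient conditions, which do not match in general. To the best of our knowledge, no characterization was known for correlated randomness among four or more parties, or for quantum states among even three.

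This paper answers the question for every finite-dimensional resource, every $n$ and every adversary structure. To each cycle $(H_0,\ldots,H_k)$ of possible honest sets we associate convex sets $\Omega_0,\ldots,\Omega_k$. The set $\Omega_j$ describes what the complement of $H_j$ can simulate from a single use of the resource. Our main result is
\begin{equation}\label{main}
\text{broadcast is feasible}\quad\Longleftrightarrow\quad
\Omega_0\cap\cdots\cap\Omega_k=\emptyset\ \text{ for every cycle}.
\end{equation}
The right side is a finite collection of semidefinite programs, and of linear programs when the resource is classical.

The converse part of \eqref{main} adapts the argument of Fischer, Lynch and Merritt \cite{FLM}. The direct part starts from an idea in the work of Hayashi and Warsi \cite{HW} on commitment over classical-quantum channels. Under the non-redundancy condition of Winter, Nascimento and Imai \cite{WNI}, they separate each output state from the convex hull of the others by a Hermitian operator. The sum of these operators over all channel uses then exposes a false claim about the input.

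Three things have to be added for broadcast. First, there is no single verifier, so we separate $k+1$ convex sets at once and obtain one operator for each of $k$ verifiers. Second, a quantum system cannot be copied to all verifiers. We divide the uses of the resource among them so that an adversary cannot tell which of two honest neighbours tests which use. Third, the local tests have to be turned into a common decision. For this we use a recursion modelled on \cite{CFF,Raykov}.

Section~\ref{prep} collects the tools, and Section~\ref{form} states the problem and the main theorem. Section~\ref{ex} evaluates the criterion for partial broadcast channels and for pure states. Section~\ref{conv} proves the converse part. Section~\ref{dir} reduces the direct part to a test along a path of parties, which Section~\ref{path} constructs. Section~\ref{concl} lists what remains open.

\section{Preparation}\label{prep}
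\subsection{Notation}
All systems are finite-dimensional, and a channel is a completely positive trace-preserving map. We write $[n]=\{1,\ldots,n\}$, and $A_S$ for the composite of the systems $A_i$ with $i\in S$. Let $\Phi$ be the maximally entangled state on $\tilde AA$. We identify a channel $\cW$ from $A$ to $B$ with its Choi state $(\id\otimes\cW)(\Phi)$ on $\tilde AB$. Measuring a Hermitian operator $\Xi$ on a state $\omega$ returns an eigenvalue of $\Xi$, with mean $\Tr\Xi\omega$.

\subsection{Interactive tests}
A \emph{tester} exchanges quantum messages with an \emph{opponent} for a fixed number of turns and then outputs one of finitely many values. We use the following results of Gutoski and Watrous.

\begin{proposition}[\cite{GW}]\label{GWp}
Fix the number of turns and the message systems.
\begin{enumerate}[label=(\alph*)]
\item Each opponent is described by an operator $S\ge0$. These operators form a compact set, defined by linear equations inside the positive cone. Each tester is described by operators $Q_a\ge 0$, and it outputs $a$ with probability $\Tr Q_aS$. Independent testers running in parallel are described by tensor products.
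\item If no opponent obtains the output $a$ with probability larger than $p$, then $Q_a\le pQ$, where $Q$ describes a tester with only one possible output.
\end{enumerate}
\end{proposition}

The concentration argument in \cite{HW} applies to product states. Our opponent may attack all repetitions jointly, so we need the next lemma instead. It follows from the known parallel repetition property of such tests (see also \cite{MW}) and is proved in Appendix~\ref{appA}.

\begin{lem}\label{tail}
Suppose that a tester outputs a number $\zeta\in[-w,w]$, where $w\ge1$, and that $\E\zeta\ge1$ against every opponent. Let $N$ independent copies of it run in parallel against one opponent. Then their outputs satisfy
\begin{equation}
\Pr\{\zeta^{(1)}+\cdots+\zeta^{(N)}\le0\}\le e^{-N/(4w^2)}.
\end{equation}
\end{lem}

\section{Problem formulation}\label{form}
\subsection{Protocols and adversaries}
The parties are $1,\ldots,n$. Every two of them share a private and authenticated quantum channel, and communication proceeds in synchronous rounds. A missing or malformed message is replaced by a fixed default.

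The \emph{resource} is a channel $\cN$ from $A_{[n]}$ to $B_{[n]}$. In one \emph{call}, each party $i$ submits $A_i$, and afterwards each party $i$ receives $B_i$. Different calls are independent. If all $A_i$ are trivial, $\cN$ is a shared state. In this case we allow all copies to be handed out before the first round, so the adversary may inspect its shares early. The resource is \emph{classical} if it measures its inputs in fixed bases and its outputs are diagonal in fixed bases. Correlated randomness is a classical shared state.

A protocol has finitely many rounds, and it makes prescribed numbers of calls in prescribed rounds. A sender $s$ has an input $b\in\{0,1\}$, and every party outputs a bit.

The adversary structure is given by an arbitrary family $\cH$ of nonempty subsets of $[n]$, the possible \emph{honest sets}. The \emph{threshold} $t$ corresponds to $\cH=\{H:|H|\ge n-t\}$, with $t<n$. For a given $H\in\cH$, a computationally unbounded quantum adversary controls all parties outside $H$. In each round it may read the messages addressed to it before it sends its own.

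The \emph{error} of a protocol is the largest probability, over $H$, $b$ and the adversary, that validity or agreement is violated among the members of $H$. We say that broadcast is \emph{feasible} if, for every sender, there are protocols with arbitrarily small error.

\subsection{Cycles and splittings}
\begin{define}\label{cyc}
A \emph{cycle} is a sequence $(H_0,\ldots,H_k)$ of members of $\cH$, with $k\ge2$ and indices read modulo $k+1$, such that
\begin{enumerate}[label=(\alph*)]
\item any two consecutive sets intersect;
\item every party lies in at most two of the sets, and if in two, they are consecutive.
\end{enumerate}
\end{define}
The $k+1$ intersections of consecutive sets are nonempty and disjoint. Hence $k+1\le n$, and there are finitely many cycles.

We cut a cycle open at $D:=H_0\cap H_k$. Let $D^*=\{d^*:d\in D\}$ be a second copy of $D$, and put
\begin{equation}
V_j:=H_j\quad(0\le j<k),\qquad V_k:=(H_k\setminus D)\cup D^*,\qquad V:=\bigcup_{j=0}^kV_j .
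\end{equation}
The elements of $V$ are \emph{virtual parties}. Each is a copy of a real party, its \emph{type}, and has its own systems $A_v,B_v$ of the corresponding dimensions. Taking types identifies $V_j$ with $H_j$. Two virtual parties are \emph{linked} if some $V_j$ contains both; in particular, each is linked to itself.

\begin{lem}\label{link}
A virtual party is linked to at most one copy of each real party. Consequently, if $v\in V_j$ is linked to $u\notin V_j$, then the type of $u$ lies outside $H_j$.
\end{lem}
\begin{IEEEproof}
Only the members of $D$ have two copies. One of them lies in $V_0$ only and the other in $V_k$ only, and $V_0\cap V_k=\emptyset$. For the second claim, $v$ is already linked to the copy in $V_j$ of each member of $H_j$.
\end{IEEEproof}

\begin{define}\label{split}
Let $\Omega_j$ be the set of channels from $A_V$ to $B_V$ of the form
\begin{equation}\label{omega}
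\cW=(\id\otimes\Lambda^{\rm out})\circ(\cN\otimes\id_M)\circ(\id\otimes\Lambda^{\rm in}).
\end{equation}
Here the systems of $V_j$ are connected directly to those of $H_j$ in $\cN$, the system $M$ is a memory, and
\[
\Lambda^{\rm in}:A_{V\setminus V_j}\to A_{[n]\setminus H_j}M,\qquad
\Lambda^{\rm out}:B_{[n]\setminus H_j}M\to B_{V\setminus V_j}
\]
are arbitrary channels. An element of $\Omega_0\cap\cdots\cap\Omega_k$ is a \emph{splitting}, and the cycle is \emph{split} if it has one.
\end{define}

The pair $(\Lambda^{\rm in},\Lambda^{\rm out})$ is a two-turn opponent, and $\cW$ is linear in its operator. By Proposition~\ref{GWp}(a), $\Omega_j$ is compact and convex, and the existence of a splitting is a semidefinite feasibility problem.

For example, take three parties with a shared state $\rho$ and the cycle $(\{1,2\},\{2,3\},\{3,1\})$. A splitting is a state of $1,2,3,1^*$ that can be obtained from $\rho$ in three ways: party $3$ produces $3$ and $1^*$; party $1$ produces $1$ and $1^*$; or party $2$ produces $1$ and $2$, with the real party $1$ serving as $1^*$.

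\subsection{Main result}
\begin{thm}\label{mainthm}
For every $n$, $\cH$ and $\cN$, broadcast is feasible if and only if no cycle is split.
\end{thm}
The two directions hold in the following stronger forms.

\begin{thm}[Converse part]\label{convthm}
If $(H_0,\ldots,H_k)$ is split and $s\in H_0\cap H_k$, then every protocol with sender $s$ has error at least $1/(k+1)\ge1/n$.
\end{thm}

\begin{thm}[Direct part]\label{dirthm}
If no cycle is split, there are constants $r$ and $c>0$ with the following property. For every sender and every large $N$, some protocol with at most $r$ rounds and $N$ calls has error at most $e^{-cN}$.
\end{thm}

For a classical resource, the criterion consists of linear programs and the protocol can be taken classical (Appendix~\ref{appB}). Thus quantum communication does not enlarge the set of useful classical resources. With an honest majority any two honest sets meet, so only $k=2$ occurs. With no resource every cycle is split, and for $n\ge3$ we recover the bound $t<n/3$.

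\section{Partial broadcast channels and pure states}\label{ex}
\subsection{Networks of partial broadcast channels}
The partial broadcast channel $(s,R)$, where $s\notin R$, takes a classical bit from $s$ and delivers it to all members of $R$. A \emph{network} is a tensor product of such channels.

\begin{cor}\label{net}
A network makes broadcast feasible if and only if, for every cycle, it contains a channel $(s,R)$ such that $s\in H_0\cap H_k$ and $R$ meets $H_{j-1}\cap H_j$ for every $j\in[k]$.
\end{cor}
This settles the case of general networks studied in \cite{LMM}. As a check, suppose that all groups of $b$ parties have such channels and that $|H|\ge h$ for all $H\in\cH$. A cycle has at most $2n/h$ sets, so $2n/h<b+1$ is sufficient. This is the bound of \cite{CFF}.

\subsection{Pure states}
Let the resource be a pure state $\psi$, with marginals $\psi_H$. The parties outside $H$ hold a purification of $\psi_H$, so by Uhlmann's theorem they can produce any extension of it. Hence
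\begin{equation}\label{marg}
\Omega_j=\{\text{states }\omega\text{ on }B_V:\ \omega_{V_j}=\psi_{H_j}\},
\end{equation}
and the criterion is a quantum marginal problem.

\begin{cor}\label{Wst}
For the $n$-qubit state $|W_n\rangle=(|10\cdots0\rangle+\cdots+|0\cdots01\rangle)/\sqrt n$, a cycle is split if and only if $|V|\le n$. Hence $|W_n\rangle$ makes broadcast feasible for every $t<n/2$, and for no larger $t$ when $n\ge4$.
\end{cor}

Following \cite{Zou}, a pure three-party state is a \emph{sum of triangle states} if each $B_i$ contains an orthogonal sum $\bigoplus_lB^-_{i,l}\otimes B^+_{i,l}$ such that
\begin{equation}\label{sots}
|\psi\rangle=\sum_l\sqrt{q_l}\,|\phi_l^{12}\rangle|\phi_l^{23}\rangle|\phi_l^{31}\rangle ,
\end{equation}
where $\phi_l^{i,i+1}$ is a pure state on $B^+_{i,l}\otimes B^-_{i+1,l}$ and $i$ is read modulo $3$.

\begin{cor}\label{three}
For $n=3$ and $t=1$, a pure state makes broadcast feasible if and only if it is not a sum of triangle states.
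\end{cor}
Among three qubits, the useless states are thus the biseparable states and the states locally equivalent to $\alpha|000\rangle+\beta|111\rangle$.

\begin{cor}\label{stab}
If $3\le n\le 3t$, no pure stabilizer state of qubits makes broadcast feasible, however many qubits each party holds.
\end{cor}

\subsection{Proofs}
\subsubsection{Proof of Corollary~\ref{net}}
Suppose that the cycle has such a channel $(s,R)$ and that $\cW$ is a splitting. Choose $q_j\in R\cap H_{j-1}\cap H_j$. In this channel, let $s$ submit $0$ and let $s^*$ submit $1$. Since $\cW\in\Omega_0$, party $q_1$ receives $0$. Since $\cW\in\Omega_j$ for $0<j<k$, parties $q_j$ and $q_{j+1}$ receive equal bits. Since $\cW\in\Omega_k$, party $q_k$ receives $1$. This is a contradiction.

Conversely, a tensor product of splittings is a splitting. So it suffices to split one channel $(s,R)$ that violates the condition. Consider the graph of links among the virtual parties with type in $R\cup\{s\}$. A path from $s$ to $s^*$ would have to visit every $V_{j-1}\cap V_j$, at a vertex with type in $R$. Hence each component contains at most one copy of $s$. Let $\cW$ give each receiver the bit of the copy of $s$ in its component, or $0$ if there is none.

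Fix $j$. The vertices in $V_j$, if any, lie in one component $G$, and the adversary simulates the other components by itself. If $s\notin H_j$, it knows the bit of $G$ and submits it to the real channel. If $s\in H_j$, the real channel gives the right bit to the receivers in $V_j$. Should $G$ have vertices outside $V_j$, one of them is linked to a member of $V_j$. By Lemma~\ref{link} its type is a corrupted receiver, so the adversary learns the bit. Thus $\cW\in\Omega_j$. \done

\subsubsection{Proof of Corollary~\ref{Wst}}
If $|V|\le n$, the marginal of $|W_n\rangle$ on $|V|$ qubits is a splitting by \eqref{marg}. Conversely, let $\omega$ be a splitting. Each $\omega_{V_j}$ is supported on the symmetric subspace, so every permutation of $V_j$ fixes the support of $\omega$ pointwise. These permutations generate all permutations of $V$. Two qubits in $V_0$ are never both found in state $1$, so by symmetry no two qubits of $V$ are. Each qubit is found in state $1$ with probability $1/n$. Therefore $|V|\le n$.

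For $t<n/2$ we have $|V|\ge|V_0|+|V_k|\ge2(n-t)>n$. For $t\ge n/2$ and $n\ge4$, put $h=\lfloor n/2\rfloor$, and take disjoint sets $\{s\},E,E'$ with $|E|=|E'|=h-1$. Then $(\{s\}\cup E,\,E\cup E',\,E'\cup\{s\})$ is a cycle with $|V|=2h\le n$. \done

\subsubsection{Proof of Corollary~\ref{three}}
Up to relabelling, the only cycle is $(\{1,2\},\{2,3\},\{3,1\})$. Assume \eqref{sots}. Draw $l$ with probability $q_l$, and place $\phi^{12}_l,\phi^{23}_l,\phi^{31}_l$ on the three links of the line $1,2,3,1^*$. Fill $B^-_{1,l}$ and $B^+_{1^*,l}$ with the corresponding marginals of $\phi_l^{31}$ and $\phi_l^{12}$. The result has the marginals required by \eqref{marg}.

Conversely, let $\omega$ be a splitting. Since $\omega\in\Omega_2$, the state $\omega_{123}$ arises from $\psi_{23}=\omega_{23}$ by a channel acting on $B_2$ alone. Data processing gives $I(B_1;B_3|B_2)_\omega=0$. By the structure theorem for such states \cite{HJPW}, there is a decomposition $B_2=\bigoplus_lB^-_{2,l}\otimes B^+_{2,l}$ with $\omega_{123}=\bigoplus_lq_l\,\sigma^l\otimes\tau^l$, where $\sigma^l$ lives on $B_1B^-_{2,l}$ and $\tau^l$ on $B^+_{2,l}B_3$. Hence
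\begin{equation}\label{two}
\psi_{12}=\bigoplus_lq_l\,\sigma^l\otimes\Tr_{B_3}\tau^l,\qquad
\psi_{23}=\bigoplus_lq_l\,(\Tr_{B_1}\sigma^l)\otimes\tau^l .
\end{equation}
For $q_l>0$, let $\psi_l$ be the normalized component of $\psi$ in block $l$. Both marginals in \eqref{two} are block diagonal, so the $\psi_l$ have mutually orthogonal supports on $B_3$, and also on $B_1$.

By the first formula, $B^+_{2,l}$ and $B_1B^-_{2,l}$ are uncorrelated in $\psi_l$. Uniqueness of purifications factors the support on $B_3$ as $B^-_{3,l}\otimes B^+_{3,l}$, with $\psi_l=\phi^{23}_l\otimes\chi_l$ and $\chi_l$ pure on $B_1B^-_{2,l}B^+_{3,l}$. By the second formula, $B^-_{2,l}$ and $B^+_{3,l}$ are uncorrelated in $\chi_l$. The same argument gives $\chi_l=\phi^{12}_l\otimes\phi^{31}_l$. \done

\subsubsection{Proof of Corollary~\ref{stab}}
Divide the parties into three nonempty groups of size at most $t$. The three unions of two groups form a cycle. Under unitaries acting within the groups, a pure stabilizer state is equivalent to a tensor product of GHZ states, EPR pairs and single-qubit states \cite{BFG}. This is a sum of triangle states, so the construction in the preceding proof splits the cycle. \done

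\section{Converse part}\label{conv}
\subsection{Proof of Theorem~\ref{convthm}}
Let $\cW$ be a splitting, and fix a protocol with sender $s$ and error $\varepsilon$. We run the protocol on $V$ as follows. Every virtual party executes the program of its type. The input of $s$ is $0$ and that of $s^*$ is $1$. Messages that $v$ addresses to party $i$ go to the copy of $i$ linked to $v$, which is unique by Lemma~\ref{link}. If there is no such copy, they are discarded and $v$ receives defaults from $i$. Every call is replaced by an independent use of $\cW$.

For each $j$, an adversary facing the honest set $H_j$ can reproduce this execution exactly. The honest parties take the place of $V_j$, and the adversary simulates $V\setminus V_j$. By Lemma~\ref{link}, each link leaving $V_j$ ends at a copy of a corrupted party, so the real channel to that party can carry it. At each call the adversary applies channels $\Lambda^{\rm in},\Lambda^{\rm out}$ that represent $\cW$ as in \eqref{omega}.

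Choose $p_j\in V_{j-1}\cap V_j$ for $j\in[k]$, and let $o_j$ be its output in the virtual execution. Validity for $H_0$, agreement for $H_j$ with $0<j<k$, and validity for $H_k$ give
\begin{equation}
\Pr\{o_1\ne0\}\le\varepsilon,\qquad \Pr\{o_j\ne o_{j+1}\}\le\varepsilon,\qquad \Pr\{o_k\ne1\}\le\varepsilon .
\end{equation}
At least one of these $k+1$ events always occurs. Hence $(k+1)\varepsilon\ge1$. \done

\subsection{Relation to earlier impossibility proofs}
Running a protocol on a network with duplicated parties is the method of \cite{FLM}. It was extended to chains of groups in \cite{CFF,Raykov} and to three-party correlated randomness in \cite{NPSW}. Our terminology follows the related notion of splittability of Prabhakaran and Rosulek \cite{PR}. What is particular to Definitions~\ref{cyc} and~\ref{split} is that they describe a finite class of attacks, each acting on one call at a time. The next two sections show that no other obstruction exists.

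\section{Direct part}\label{dir}
\subsection{Path tests}
For every cycle, fix \emph{leaders} $p_j\in H_{j-1}\cap H_j$, $j\in[k]$. Given $s\in H_0\cap H_k$, a \emph{path test} is a protocol in which $s$ has an input $\beta\in\{0,1\}$ and each leader $p_j$ outputs a flag $f_j\in\{0,1\}$. With honest set $H$, the test \emph{fails} if one of the following implications is violated.
\begin{description}
\item[(A)] If $H=H_0$ and $\beta=0$, then $f_1=1$.
\item[(B)] If $H=H_j$ with $0<j<k$, then $f_j\le f_{j+1}$.
\item[(C)] If $H=H_k$ and $\beta=1$, then $f_k=0$.
\end{description}
These resemble the correctness, transferability and unforgeability of a pseudosignature \cite{PW}, for one fixed transfer path. The essential point is that the $k+1$ conclusions cannot all be true together.

\begin{thm}\label{paththm}
Suppose that the cycle is not split. Then there are constants $K$ and $c>0$ such that, for every $N$, some path test with $O(k)$ rounds and $KN$ calls fails with probability at most $e^{-cN}$, for every input and adversary.
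\end{thm}

\subsection{Proof of Theorem~\ref{dirthm}}
We build the protocol from path tests and classical messages. Let $\cC\subseteq\cH$. A protocol with sender $s$ is an \emph{$(s,\cC)$-protocol} if, whenever none of its path tests fails, it satisfies validity for every $H\in\cH$ and agreement for every $H\in\cC$. Requiring the two properties for different families is the device behind the recursions in \cite{CFF,Raykov}.

We construct $(s,\cC)$-protocols for all $s$ and $\cC$, by induction on the number of sets in $\cC$ that do not contain $s$. Validity implies agreement when $s\in H$, so we may assume that no set in $\cC$ contains $s$. If $\cC$ is empty, $s$ just sends its bit to everybody.

Otherwise, let $Z$ be the union of the sets in $\cC$. Each $q\in Z$ lies in some member of $\cC$, so a $(q,\cC)$-protocol exists by induction. Call a cycle \emph{relevant} if $s\in H_0\cap H_k$ and $H_1,\ldots,H_{k-1}\in\cC$. All leaders of a relevant cycle lie in $Z$. The protocol has three phases.

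\begin{enumerate}[label=\textbf{Phase \arabic*.},leftmargin=*]
\item The sender sends $b$ to everybody, and party $q$ receives $b_q$. The path test of every relevant cycle is run with $\beta=b$.
\item Each $q\in Z$ announces $b_q$ and all its flags, using one $(q,\cC)$-protocol per bit. Every party thereby obtains a \emph{table} of these bits.
\item A party $q\notin Z$ outputs $b_q$. A party $q\in Z$ outputs $0$ if it is reachable in its own table, as defined next, and outputs $1$ otherwise.
\end{enumerate}

In a given table, we call a set
\begin{itemize}
\item a \emph{source} if it belongs to $\cH$ and contains $s$, all its members in $Z$ have $b_q=0$, and $f_1=1$ in every relevant cycle where it is $H_0$;
\item a \emph{bridge} if it belongs to $\cC$, and $f_j\le f_{j+1}$ in every relevant cycle where it is $H_j$ with $0<j<k$;
\item a \emph{sink} if it belongs to $\cH$ and contains $s$, all its members in $Z$ have $b_q=1$, and $f_k=0$ in every relevant cycle where it is $H_k$.
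\end{itemize}
A \emph{walk} is a source $H_0$ followed by bridges $H_1,\ldots,H_l$, $l\ge0$, in which consecutive sets intersect. A party of $Z$ is \emph{reachable} if it lies in the last set of some walk.

\begin{lem}\label{sink}
In any table, no reachable party lies in a sink.
\end{lem}
\begin{IEEEproof}
Suppose that a sink $H$ contains a reachable party. Take a shortest walk $H_0,\ldots,H_l$ such that $H_l$ meets $H\cap Z$, and put $k=l+1$ and $H_k=H$.

An entry $b_q$ cannot be both $0$ and $1$, so $H_0\cap H_k\cap Z=\emptyset$. It follows that $l\ge1$ and that $H_0\cap H_k$ is disjoint from all bridges. Also $s\in H_0\cap H_k$. By minimality, $H_i\cap H_j=\emptyset$ when $i+2\le j\le l$, and $H_i\cap H_k=\emptyset$ when $1\le i<l$. Hence $(H_0,\ldots,H_k)$ is a relevant cycle. Its flags in the table satisfy $1=f_1\le f_2\le\cdots\le f_k=0$, which is impossible.
\end{IEEEproof}

Now let $H$ be the honest set, and assume that no path test fails. By validity in Phase 2, the entries belonging to $H\cap Z$ are correct in the table of every honest party. Whether $H$ is a source, a bridge or a sink depends only on these entries.

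Suppose that $s\in H$. The honest parties outside $Z$ output $b$. If $b=0$, then $H$ is a source in every honest table by (A), so each member of $H\cap Z$ is reachable and outputs $0$. If $b=1$, then $H$ is a sink in every honest table by (C), so each member of $H\cap Z$ outputs $1$ by Lemma~\ref{sink}. This proves validity.

Suppose that $H\in\cC$. By agreement in Phase 2, all honest parties have the same table, and $H$ is a bridge in it by (B). If one member of $H$ is reachable, we can append $H$ to its walk, so all members are reachable. This proves agreement and completes the induction.

An $(s,\cH)$-protocol is a broadcast protocol. The number of its path tests depends only on $\cH$ and $s$. We run them one after another, each with its own calls.

It remains to check that Theorem~\ref{paththm} applies to each test inside the larger protocol. The honest parties bring nothing into a test except $\beta$ and, for a shared state, their untouched shares. So the whole earlier execution can be counted as part of the adversary, which then also determines $\beta$. A violation of (A) or (C) involves one value of $\beta$, and its probability does not decrease if $s$ uses that value in all cases. Condition (B) concerns a corrupted $s$. A union bound over the tests proves Theorem~\ref{dirthm}. \done

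\subsection{Outline of the proof of Theorem~\ref{paththm}}
Each leader will probe the virtual system $V$ on some calls and measure an operator on the resulting Choi state. The operators are supplied by the next lemma, which plays the role that the separating operators play in \cite{HW}.

\begin{lem}\label{wit}
If the cycle is not split, there are Hermitian operators $\Xi_1,\ldots,\Xi_k$ on $\tilde A_VB_V$ such that, with $\Xi_0=\Xi_{k+1}=0$,
\begin{equation}\label{witeq}
\Tr(\Xi_{j+1}-\Xi_j)\,\omega\ge2\qquad\text{for all }0\le j\le k\text{ and }\omega\in\Omega_j .
\end{equation}
\end{lem}
\begin{IEEEproof}
Work in the real space of $(k+1)$-tuples of Hermitian operators. The compact convex set $\Omega_0\times\cdots\times\Omega_k$ is disjoint from the subspace of constant tuples. Strict separation gives Hermitian $F_0,\ldots,F_k$ with $\sum_jF_j=0$, such that the numbers $\mu_j=\min_{\omega\in\Omega_j}\Tr F_j\omega$ have a positive average $\bar\mu$. The operators
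\[
F_j'=\frac{2}{\bar\mu}\bigl(F_j+(\bar\mu-\mu_j)I\bigr)
\]
still sum to zero, and $\Tr F'_j\omega\ge2$ on $\Omega_j$. Put $\Xi_j=F'_0+\cdots+F'_{j-1}$.
\end{IEEEproof}

If $p_j$ and $p_{j+1}$ are honest and measure the same state of $\Omega_j$,  then \eqref{witeq} makes the score of $p_{j+1}$ larger on average than that of $p_j$. They must measure different calls, and the adversary could treat these calls differently. The construction below lets the adversary learn which two calls the pair tests, but not who tests which.

\section{Proof of Theorem~\ref{paththm}}\label{path}
\noindent{\bf Step 0: Constants and roles.}
Take the operators of Lemma~\ref{wit}, and put
\begin{equation}
w:=\max\{1,\,2\max_j\|\Xi_j\|\},\qquad K:=\lceil4kw\rceil .
\end{equation}
We \emph{attach} a virtual party $v$ to the leader $p_i$, where $i$ is the largest index with $v\in V_i$; if this index is $0$, we attach $v$ to $p_1$. Let $U_i$ be the set attached to $p_i$. These sets partition $V$, every member of $U_i$ is linked to $p_i$, and
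\begin{equation}\label{attach}
V_0\subseteq U_1,\qquad V_j\subseteq U_j\cup U_{j+1}\ \ (0<j<k),\qquad V_k=U_k .
\end{equation}
We write $U_{<i}$ and $U_{>i}$ for the unions over smaller and larger indices.

First $s$ sends $\beta$ to all members of $D$. Each of them acts as its copy in $V_0$ if it receives $0$, and as its copy in $V_k$ if it receives $1$. Every other party in $\bigcup_jH_j$ acts as its only copy. A party acting as $v$ exchanges the systems $A_v,B_v$ only with the leader to which $v$ is attached. Parties outside $\bigcup_jH_j$ submit default inputs to the resource.

\medskip\noindent{\bf Step 1: The basic experiment.}
The experiment uses $K$ simultaneous calls, indexed by $m\in[K]$. A \emph{sweep} is a sequence of rounds in which the leaders speak one after another, in increasing or decreasing order. Systems in a message are always listed in increasing order of $m$.
\begin{enumerate}
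\item Put $T_0=\emptyset$. For $i=1,\ldots,k$ in turn, $p_i$ holds a set $T_{i-1}\subset[K]$ of size $i-1$. It draws $m_i$ uniformly from $[K]\setminus T_{i-1}$ and forms $T_i=T_{i-1}\cup\{m_i\}$. If $i<k$, it sends $T_i$ to $p_{i+1}$. We say that $p_i$ \emph{owns} the call $m_i$.
\item Each $p_i$ prepares $\Phi$ on $\tilde A_VA_V$ for the call it owns, and keeps $\tilde A_V$. In an increasing sweep, $p_i$ sends to $p_{i+1}$ the systems $A_{U_{>i}}$ of all calls in $T_i$. In a decreasing sweep, $p_i$ sends to $p_{i-1}$ the systems $A_{U_{<i}}$ of all calls outside $T_{i-1}$. Thus $p_i$ obtains its inputs from $p_{i-1}$ for calls in $T_{i-1}$, from its own $\Phi$ for $m_i$, and from $p_{i+1}$ for calls outside $T_i$. For the last kind, $p_k$ uses default states.
\item For each call and each $v\in U_i$, the leader $p_i$ sends $A_v$ to the type of $v$. A party acting as $v$ submits it to the resource and returns the output $B_v$ to $p_i$.
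\item The outputs retrace the routes of the inputs. In an increasing sweep, $p_i$ sends to $p_{i+1}$ the systems $B_{U_{<i}\cup U_i}$ of all calls outside $T_i$. In a decreasing sweep, $p_i$ sends to $p_{i-1}$ the systems $B_{U_i\cup U_{>i}}$ of all calls in $T_{i-1}$.
\item Now $p_i$ holds $\tilde A_VB_V$ for the call it owns. It measures $\Xi_i$ and obtains a score $\xi_i$.
\end{enumerate}
Set $\xi_0=\xi_{k+1}=0$ and $\zeta_j:=\xi_{j+1}-\xi_j$. Then $|\zeta_j|\le w$.

\medskip\noindent{\bf Step 2: What the adversary can reach.}
Fix the honest set $H_j$, with $\beta=0$ if $j=0$ and $\beta=1$ if $j=k$. By Definition~\ref{cyc}(b), the honest leaders are exactly the $p_i$ with $i\in J:=\{j,j+1\}\cap[k]$. Let $T$ be the set held by the first honest leader before its draw, and let $P:=\{m_i:i\in J\}$. We make two observations.

(i) Each honest party acts as its copy in $V_j$, and by \eqref{attach} that copy is attached to an honest leader. If $v\notin V_j$ is attached to an honest leader, its type is corrupted by Lemma~\ref{link}. Hence, in a call $m\in P$, the systems $A_{V_j}$ pass unchanged from $\Phi$ to the resource, and $B_{V_j}$ pass unchanged from the resource to the owner, through honest hands only. All other input systems of this call are handed to the adversary before the call. All other output systems are supplied by the adversary after the call.

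(ii) Let $J=\{j,j+1\}$. The exchange between $p_j$ and $p_{j-1}$ is organized by $T$ alone. The exchange between $p_{j+1}$ and $p_{j+2}$ is organized by $T\cup P$ alone. The exchanges with attached parties are the same for every call. Both calls in $P$ are fed by fresh copies of $\Phi$, and the routing of the other calls depends only on $T$ and $P$. So, given $T$ and $P$, the order of $m_j$ and $m_{j+1}$ affects only which honest leader finally holds which of the two systems $\tilde A_VB_V$.

\medskip\noindent{\bf Step 3: The mean score.}
We prove that
\begin{equation}\label{mean}
\E\zeta_j\ge1\qquad\text{for every adversary.}
\end{equation}
Given $T$, the tuple $(m_i)_{i\in J}$ is uniform among the tuples of distinct elements outside $T$. For a shared state, the adversary may choose $T$ after looking at its shares, so $P$ need not be independent of them. We remove this dependence by a coupling.

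Draw a uniform tuple of $|J|$ distinct elements of $[K]$ at the very beginning. In the real experiment, the honest leaders use it if it avoids $T$, and otherwise draw afresh outside $T$. This gives the correct distribution. In a modified experiment they always use it. If it meets $T$, they replace $T$ by the lexicographically first set of the same size that is disjoint from $P$.

The initial tuple is independent of the received set $T$, so it meets $T$ with probability at most $2k/K$. The two experiments coincide otherwise. Hence their values of $\E\zeta_j$ differ by at most
\begin{equation}\label{couple}
2w\cdot\frac{2k}{K}\le1 .
\end{equation}

In the modified experiment, condition on $P$, which is independent of the resource. For $m\in P$, let $\omega_m$ be the final state of $\tilde A_VB_V$ in call $m$. By (i), everything else that happens before this call, including the honest handling of other calls, can be collected into a channel $\Lambda^{\rm in}$. Everything else that happens afterwards can be collected into a channel $\Lambda^{\rm out}$. For a shared state there are no inputs, and all of it is collected into $\Lambda^{\rm out}$. Therefore $\omega_m\in\Omega_j$.

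If $|J|=2$, then by (ii) the states $\omega_m$ do not depend on the order of $P$, and this order is uniform. If $|J|=1$, one of $\Xi_j,\Xi_{j+1}$ is zero. In both cases \eqref{witeq} gives
\begin{equation}
\E[\zeta_j\mid P]=\frac1{|P|}\sum_{m\in P}\Tr(\Xi_{j+1}-\Xi_j)\,\omega_m\ge2 .
\end{equation}
Together with \eqref{couple}, this proves \eqref{mean}.

\medskip\noindent{\bf Step 4: Repetition.}
The path test runs $N$ copies of the basic experiment in parallel, with independent random choices. Let $\Sigma_i$ be the sum of the $N$ scores of $p_i$, and put $\Sigma_0=\Sigma_{k+1}=0$. The leader $p_i$ outputs $f_i=1$ exactly when $\Sigma_i>0$.

Fix $j$ and $\beta$ as in Step 2. In each copy, the honest parties and the resource together form a tester with output $\zeta_j$, and the $N$ testers are independent. By \eqref{mean} and Lemma~\ref{tail},
\begin{equation}
\Pr\{\Sigma_{j+1}\le\Sigma_j\}\le e^{-N/(4w^2)} .
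\end{equation}
The inequality $\Sigma_{j+1}>\Sigma_j$ implies (A) for $j=0$, (B) for $0<j<k$, and (C) for $j=k$. The test uses five sweeps and a constant number of further rounds. \done

\section{Conclusion}\label{concl}
A resource fails to give broadcast only if it can be split around a cycle of honest sets. When there is no splitting, convex separation provides one observable per leader, and these observables suffice to build a protocol. The same criterion covers correlated randomness, entangled states, noisy channels and partial broadcast channels, with an honest or a dishonest majority.

Three questions are not settled here. First, Theorem~\ref{mainthm} concerns broadcast by every sender. For $n=3$ and $t=1$, the construction for a sender $s$ uses only the cycles cut at $s$, so the criterion also holds sender by sender. For larger $n$ the recursion uses other senders, and we have no criterion for a single designated sender. Second, our protocol for a quantum resource sends quantum messages, and we do not know the criterion when the pairwise channels are classical. Third, the numbers of rounds and path tests are constant for fixed $n$ but grow quickly with $n$. Efficient protocols for specific resources such as $|W_n\rangle$ would be of interest.

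\appendices
\section{Proof of Lemma~\ref{tail}}\label{appA}
Put $\theta=1/(2w^2)$. Modify the tester so that, after obtaining $\zeta$, it accepts with probability $e^{-\theta(\zeta+w)}$. Since $e^{-u}\le1-u+u^2$ for $|u|\le1$, no opponent is accepted with probability larger than
\[
p:=e^{-\theta w}(1-\theta+\theta^2w^2)=e^{-\theta w}\Bigl(1-\frac1{4w^2}\Bigr).
\]
By Proposition~\ref{GWp}(b), $0\le Q_{\rm acc}\le pQ$, and therefore $Q_{\rm acc}^{\otimes N}\le p^NQ^{\otimes N}$. The operator $Q^{\otimes N}$ describes a tester with one output, so $\Tr Q^{\otimes N}S=1$ for every joint opponent $S$. Thus all $N$ copies accept with probability at most $p^N$. Equivalently,
\[
\E\,e^{-\theta(\zeta^{(1)}+\cdots+\zeta^{(N)})}\le\Bigl(1-\frac1{4w^2}\Bigr)^N .
\]
Markov's inequality finishes the proof. \done

\section{Classical resources}\label{appB}
Let $\cN$ be classical, and let $\Delta$ denote dephasing in the fixed bases. Put $\Omega_j^c=\{\Delta\circ\cW\circ\Delta:\cW\in\Omega_j\}$. Dephasing on $V_j$ is absorbed by $\cN$, and dephasing elsewhere is absorbed by $\Lambda^{\rm in}$ and $\Lambda^{\rm out}$. Hence $\Omega_j^c\subseteq\Omega_j$, and a cycle is split if and only if the sets $\Omega_j^c$ have a common point.

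Write $x,y$ for the inputs and outputs of the corrupted parties, and $x',y'$ for those of $V\setminus V_j$. An element of $\Omega_j^c$ depends linearly on a conditional distribution $q(x,y'|x',y)$ in which the marginal of $x$ does not depend on $y$. Every such $q$ is realized by classical processing. So $\Omega_j^c$ is a polytope, and the criterion is a linear program.

For the protocol, apply Lemma~\ref{wit} to the sets $\Omega_j^c$. Their Choi states are diagonal, so the $\Xi_i$ can be taken diagonal. Replace $\Phi$ by a uniformly random input string and a copy of it. All messages are then classical. In Step 3 we obtain $\omega_m\in\Omega_j^c$, and the rest of the proof is unchanged.

\end{document}
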